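# Instability of small periodic patterns at the onset of two-photon resonant Kerr cavities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a self-focusing Kerr cavity at a two-photon resonance, driven by a linearly polarized plane wave with negative detuning θ. A scalar and a vectorial Turing instability then share the same threshold. We obtain the complete cubic amplitude equations, which remove the degeneracy among polarization patterns found in earlier work. We then prove that, just above threshold, every small stationary pattern with a cell of bounded size is linearly unstable in the plane, whatever its lattice, polarization and number of modes. This holds for all 0 < |θ| < 2/3, and for all larger |θ| outside a discrete set. Polarization stripes are unstable at every negative detuning. They decay through a pair of oblique modes polarized like the pump, whose growth rate we give explicitly.

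## I. Introduction

Near a Turing threshold one usually expects a small stationary pattern to be selected [1]. In nonlinear optics the standard setting for this question is the mean field model of a Kerr cavity [2], together with its extension to two polarizations [3,4]. Hoyuelos, Walgraef, Colet and San Miguel [5] noticed that a two-photon resonance makes the scalar and vectorial thresholds of this model coincide. Symmetric modes, polarized like the pump, and antisymmetric modes, polarized orthogonally to it, then start to grow together on two different circles.

The analysis in Ref. [5] predicts stable symmetric patterns for |θ| < 2/3 and allows steady mixed patterns for 0.963 < |θ| < 1.46. It finds antisymmetric patterns with any number of modes to be neutral, and leaves their stability to higher orders.

Mártin and Hoyuelos [6] later located other multiple instabilities of the vectorial model and simulated them. The general theory of two length scales shows that quadratic couplings of opposite sign favor time dependence [7,8]. Pinkney, Rucklidge and Beaume [9] recently linked spatiotemporal chaos to the absence of stable simple equilibria, by testing a list of patterns on a fixed set of modes. Quadratic terms are also known to destabilize the axial branches of an equivariant bifurcation [10], but they vanish on nonresonant antisymmetric patterns. To our knowledge, the selection problem of Ref. [5] has remained open.

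Here we show that, apart from a discrete set of detunings, no small stationary periodic pattern is selected. The neutrality disappears at cubic order once all slaved modes are kept. The patterns that survive this correction are destabilized by pairs of symmetric modes, which in general lie off the lattice of the pattern.

Section II presents the model and Sec. III the weakly nonlinear reduction. The instability theorem is proved in Sec. IV, with two geometrical steps deferred to the Appendices. Section V discusses the published simulations, and Sec. VI concludes.

## II. Model, homogeneous state and linear stability

With the diffraction coefficient scaled to one, the circular components of the field obey [5]

$$\partial_tE_\pm=-(1+i\theta)E_\pm+i\nabla^2E_\pm+E_0+2i|E_\mp|^2E_\pm .\tag{1}$$

Let $E_\pm=E_s$ be the symmetric homogeneous solution, and put

$$\delta=-\theta>0,\qquad \kappa=\delta+2,\qquad J=2|E_s|^2=1+\mu,\qquad \omega=e^{i\pi/4}.$$

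The substitution $E_\pm=E_s(1+\omega z\pm\bar\omega w)$ gives exactly

$$\begin{aligned}
\partial_tz&=-z+i(\delta+2J+\nabla^2)z+J\bar z+J\omega(iz^2+2|z|^2+iw^2)+iJ\bar z(z^2+w^2),\\
\partial_tw&=-w+i(\delta+\nabla^2)w+J\bar w\,[1+2\omega z+i(z^2+w^2)].
\end{aligned}\tag{2}$$

The field $z$ is symmetric and $w$ is antisymmetric. On the real and imaginary parts of either field, the linear operator has the Fourier symbol

$$\begin{pmatrix}\mu&-D\\ D&-2-\mu\end{pmatrix},\qquad D_s(k)=\kappa+2\mu-|k|^2,\quad D_a(k)=\delta-|k|^2 .\tag{3}$$

For small $\mu\ge0$ and small $D$, its leading eigenvalue is

$$\lambda_k=-1+\sqrt{J^2-D^2}\le\mu-D^2/3 .$$

Both thresholds are at $\mu=0$, with $k_s^2=\kappa$ and $k_a^2=\delta$. We call vectors of length $k_s$ *s-vectors* and vectors of length $k_a$ *a-vectors*. Both kinds are *critical*.

There are two three-wave resonances. An s-vector is the sum of the two s-vectors at $\pm60^\circ$ from it. If $\delta>2/3$, it is also the sum of the two a-vectors at $\pm\alpha$ from it, where $k_s=2k_a\cos\alpha$ and $0<\alpha<60^\circ$.

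## III. Weakly nonlinear analysis

### A. Amplitude equations

At leading order $z$ and $w$ are real:

$$z=s=\sum S_ke^{ik\cdot r},\qquad w=a=\sum A_ke^{ik\cdot r}.$$

The quadratic terms of Eq. (2) become

$$f_z=\frac{(s^2-a^2)+i(3s^2+a^2)}{\sqrt2},\qquad f_w=\sqrt2(1+i)\,sa .$$

By Eq. (3), a noncritical forcing $f_r+if_i$ produces a response $P+iP'$ with

$$P=2f_r/D^2-f_i/D,\qquad P'=f_r/D .$$

We insert these responses into the quadratic terms and take real parts. This gives $\sqrt2[s(P_z-P_z')-a(P_w+P_w')]$ in the first equation and $\sqrt2[a(P_z-P_z')+s(P_w+P_w')]$ in the second. The cubic terms of Eq. (2) are imaginary and do not contribute. With the Fourier multipliers $R_s=D_s^{-2}$ and $R_a=D_a^{-2}$, taken at $\mu=0$, we find

$$\begin{aligned}
\dot s&=\mu s+\tfrac1{\sqrt2}(s^2-a^2)+2sR_s[s^2-a^2]-4sD_s^{-1}[s^2]-4aR_a[sa],\\
\dot a&=\mu a+\sqrt2\,sa+2aR_s[s^2-a^2]-4aD_s^{-1}[s^2]+4sR_a[sa].
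\end{aligned}\tag{4}$$

Each line is projected on its critical circle. The cubic terms are exact whenever the intermediate wavevector is noncritical, which is the only case in which we need their value. As a check, scalar stripes have the cubic coefficient $2(30\theta-41)/9\kappa^2$, which reproduces the known value $\theta=41/30$ of Ref. [2].

Write $n_e=|A_e|^2$, $R_0=\kappa^{-2}$ and $R_2=(2-3\delta)^{-2}$. A nonresonant antisymmetric pattern obeys

$$\dot A_e=\Big(\mu-\sum_l g_{el}n_l\Big)A_e,$$

where the sum contains one vector from each pair $\pm l$, and

$$g_{ee}=4R_0+2R_2,\qquad g_{el}=4R_0+4R_s(e+l)+4R_s(e-l).\tag{5}$$

For these patterns Ref. [5] keeps only $4R_0$, the contribution of the uniform slaved mode. This is the origin of the neutrality found there.

### B. Reduction on an arbitrary lattice

A *pattern* is a smooth stationary solution with two independent periods of length at most $L$. Its amplitude is $\varepsilon=\sup(|z|+|w|)$.

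We study sequences of patterns with $\mu>0$ and $\mu,\varepsilon\to0$, at fixed $\delta$ and $L$, passing to subsequences freely. On replacing the short periods of a reduced basis by multiples, the lattices lie in a compact set. The reciprocal lattices therefore converge to a lattice $\Gamma$. We label modes by their limiting wavevectors, and call them critical if the limit is critical. The actual wavenumbers need not equal $k_s$ or $k_a$.

The operator (3) is uniformly invertible on the complement of the finitely many critical eigenvectors. Lyapunov–Schmidt reduction in $H^2$ of the cell thus applies uniformly along the sequence. The critical amplitudes satisfy the stationary form of Eq. (4), with the following changes:

- $\mu$ is replaced by $\lambda_k$;
- the coefficients have errors $O(\mu+\sum|D|)$, the sum running over the modes involved;
- there are quartic remainders.

The largest critical amplitude is comparable to $\varepsilon$. We write $S=\max|S_k|$.

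Perturbations are Bloch waves, as in Ref. [11], with wavevectors in a *class* $p+\Gamma$. The linearization differs from the operator (3) by a bounded operator $V=O(\varepsilon)$. Its eigenvalues near zero are those of a finite matrix $M$ on the critical modes of the class [12]. The corresponding invariant subspace is the graph of $-\mathcal L^{-1}\Pi V+o(\varepsilon)$, where $\Pi$ projects on the damped modes and $\mathcal L$ is the operator (3) restricted to them. Hence

$$M=\operatorname{diag}(\lambda_k)+M_1+M_2+o(\varepsilon^2).\tag{6}$$

Here $M_1$ and $M_2$ are the linearizations of the quadratic and cubic terms of Eq. (4), with the coefficient errors listed above.

The matrix $M_1$ connects only modes in three-wave resonance. Between modes of equal polarization its leading entries are $\sqrt2S_k$, and they are Hermitian. Between modes of different polarization they are $\mp\sqrt2A_l$, and they are skew-Hermitian.

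Since $M$ is not normal, we need to know that approximate eigenvalues are reliable.

**Lemma 1.** *Let $\mu=O(\varepsilon^2)$ and $\eta=S+\varepsilon^2$. If unit vectors $\xi$ satisfy $M\xi=\sigma\eta\xi+o(\eta)$, then $M$ has an eigenvalue $\sigma\eta+o(\eta)$.*

*Proof.* The stationary equation gives $\lambda_lA_l=O(\varepsilon\eta)$. Therefore $D_l^2|A_l|=O(\varepsilon\eta)$ and $|D_lA_l|=O(\eta)$. An entry $\sqrt2A_l$ joining $k$ and $k'$ thus departs from skew symmetry by $O(\eta+\varepsilon|D_k|+\varepsilon|D_{k'}|)$. The diagonal terms $-D^2/3$ absorb the last two errors, up to $O(\varepsilon^2)$. It follows that

$$\operatorname{Re}\langle\xi,M\xi\rangle\le C\eta|\xi|^2\quad\text{for all }\xi .$$

The matrices $(C+1-M/\eta)^{-1}$ then have norm at most one. Every limit of them has the eigenvalue $(C+1-\sigma)^{-1}$, and the eigenvalues of finite matrices are continuous. ∎

Call a set of critical modes *closed* if $M$ couples it to the other modes only at order $o(\eta)$. Suppose $M$ is Hermitian on a closed set, up to $o(\eta)$. By Lemma 1, any Rayleigh quotient on that set which is positive and of order $\eta$ is then an asymptotic lower bound for the growth rate.

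## IV. Pattern selection and stability

**Theorem.** *For each $L$ there is a set $X_L\subset[2/3,\infty)$, finite in every bounded interval, with the following property. For every $\delta>0$ outside $X_L$ there are $\varepsilon_0,c>0$ such that every pattern with $0<\mu<\varepsilon_0$ and $\varepsilon<\varepsilon_0$ has a Bloch perturbation that grows at a rate of at least $c(\mu+\varepsilon^2)$.*

It suffices to find such perturbations along a subsequence of any sequence as in Sec. III B.

Our main perturbation is built from two a-vectors $e\ne e'$. Let $\nu$ be a unit vector orthogonal to $e-e'$, with $b=e\cdot\nu\ge0$. Define

$$p=e+\tau\nu,\qquad p'=e'+\tau\nu,\qquad \tau=\sqrt{2+b^2}-b .\tag{7}$$

Both $p$ and $p'$ are s-vectors. Here and below, the Bloch vector is adjusted along the sequence so that the test modes have exactly $D=0$.

The set $X_L$ serves only to exclude accidental resonances. It comes from the next lemma, proved in Appendix A.

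**Lemma 2.** *One can choose $X_L$, containing $2/3$ and $2$, so that the following hold for every $\delta>2/3$ outside it and every limit lattice $\Gamma$.*

1. *For each s-vector $k\in\Gamma$ there are two critical modes of equal polarization, differing by $k$, that no chain of resonances links to the other polarization.*
2. *If $\Gamma$ contains an s-vector, it contains at most two pairs of a-vectors.*
3. *Let $\Gamma$ contain at least three critical pairs. Let $e,e'\in\Gamma$, where $e-e'$ is not an s-vector, and either $e'=-e$ or $\delta<2$. Then the class of $p$ contains no resonance.*
4. *For $e'=-e$, no rotation of $p$ or $p'$ by a multiple of $60^\circ$ is in resonance with $\pm e$.*

### A. Symmetric and mixed modes

All but finitely many critical modes are the only critical mode in their class. Such a mode grows at the rate $\mu+O(\varepsilon^2)$. This settles the case $\mu/\varepsilon^2\to\infty$, so from now on $\mu=O(\varepsilon^2)$.

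Suppose next that $S/\varepsilon^2\to\infty$, and let $|S_k|=S$. For $\delta>2/3$, take the two modes given by Lemma 2(1). For $\delta<2/3$, take the two s-modes that form an equilateral triangle with $k$.

The modes linked to this pair form a closed set, on which $M$ is Hermitian up to $o(S)$. A suitable combination of the pair has the Rayleigh quotient $\sqrt2S+o(S)$, so the pattern is unstable. This extends the familiar instability of stripes toward hexagons [1].

We may therefore assume $S=O(\varepsilon^2)$.

### B. Antisymmetric modes

Call an a-vector *active* if $A_e/\varepsilon$ has a nonzero limit. The active vectors form a set $W=-W$ of $N\ge1$ pairs.

If $e+l$ is an s-vector, its stationary equation gives $A_eA_l=o(\varepsilon^2)$. Hence no two active vectors are in resonance, and

$$\lambda_e=\sum_l g_{el}n_l+o(\varepsilon^2).$$

We omit the errors $o(\varepsilon^2)$ from now on, and sums over $l$ run over $W$. Since $\lambda_e\le\mu$, every active $e$ satisfies

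$$\frac{\mu'}4\ge U_e:=\frac{R_2}2n_e+\sum_{l\ne\pm e}R_s(e+l)\,n_l,\qquad \mu':=\mu-2R_0\sum_l n_l .\tag{8}$$

#### 1. Competition between the modes of the pattern

Let $N\ge2$. Then $\Gamma$ contains no resonance involving a-vectors. For $\delta>2/3$ this follows from Lemma 2(2), because both a-pairs of such a triad would be active.

The active modes form a closed set, since four vectors on a circle with zero sum cancel in pairs. On real amplitude perturbations, $M$ acts as the matrix $-2g_{el}n_l$. By Lemma 1 the pattern is unstable unless $g$ is positive semidefinite, which we now assume. In particular,

$$R_s(e+l)+R_s(e-l)\le R_2/2\qquad(l\ne\pm e).\tag{9}$$

We have $D_s(e\pm l)\ge2-3\delta$, so Eq. (9) forces $D_s(e\pm l)>0$. These two numbers add up to $2(2-\delta)$. Convexity then gives $4(2-\delta)^{-2}\le R_2$, that is,

$$2/5\le\delta\le6/7 .\tag{10}$$

#### 2. Pairs of symmetric modes

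By Eq. (4), the Hermitian form of a symmetric perturbation $\phi$ is

$$Q=\mu\langle|\phi|^2\rangle-2\langle|\phi|^2R_s[a^2]\rangle-4\sum_qR_a(q)\,|(a\phi)_q|^2 .\tag{11}$$

The last term is the loss by scattering into damped antisymmetric modes. For active $e,e'$ we choose

$$\phi=e^{ip\cdot r}/\bar A_e-e^{ip'\cdot r}/\bar A_{e'} .\tag{12}$$

The two waves then scatter with opposite phases into the mode $p-e=p'-e'$, and that loss cancels.

#### 3. Stripes

For $N=1$ take $e'=-e$. In axes along and across $e$, the test modes are $p,p'=(\pm\sqrt\delta,\sqrt2)$.

The harmonic of $a^2$ at $2e$ adds $2R_2n_e$ to the growth rate. Scattering into $p+e$ and $p'-e$ subtracts $4n_e(3\delta+2)^{-2}$. Since $\mu'=2R_2n_e+\mu-\lambda_e$, the Rayleigh quotient is

$$\boxed{\ \sigma=(\mu-\lambda_e)+4n_e\left[\frac1{(3\delta-2)^2}-\frac1{(3\delta+2)^2}\right]>0\ }\tag{13}$$

The perturbation is concentrated at the nodes of the stripes, where the parametric gain is least depleted. At the center of the band, where $\lambda_e=\mu$,

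$$\frac\sigma\mu=\frac{48\,\delta(\delta+2)^2}{(3\delta+2)^2(19\delta^2-20\delta+12)} .\tag{14}$$

#### 4. Several modes

Let $N\ge2$ and $e'\ne\pm e$. The harmonic of $a^2$ at $e-e'$ adds $8R_s(e-e')\ge8R_0$ to $Q$. This outweighs the losses into $p+e$ and $p'+e'$, each of which is at most $4R_0$.

The only other mode fed by both waves is $p+e'=p'+e$. Its intensity is

$$\frac{(n_e-n_{e'})^2}{n_en_{e'}}\le \frac{n_e}{n_{e'}}+\frac{n_{e'}}{n_e}.$$

Consequently

$$\frac Q4\ge\frac1{n_e}\Big[\frac{\mu'}4-\sum_{l\ne\pm e}R_a(p-l)\,n_l\Big]+(e,p\to e',p').\tag{15}$$

Using Eq. (8), we obtain

$$\frac Q4\ge R_2+\sum_{l\ne\pm e}\frac{n_l}{n_e}\big[R_s(e+l)-R_a(p-l)\big]+(e,p\to e',p'),\tag{16}$$

where the substitution applies to the sum only.

*The case $k_a>k_s/2$, or $\delta>2/3$.* Take $e$ and $e'$ to be neighbors in $W$, so that $\nu\cdot l\le b$ for all $l\in W$. We have

$$-D_a(p-l)=D_s(e+l)+2(\delta-\tau\,\nu\cdot l),\qquad \tau b\le\sqrt{\kappa\delta}-\delta<\delta .\tag{17}$$

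Every bracket in Eq. (16) is therefore positive, and $Q>0$.

*The case $k_a<k_s/2$, or $\delta<2/3$.* Some brackets can now be negative. Appendix B shows that $Q>0$ for at least one choice of $e$ and $e'$.

### C. The remaining modes of the class

It remains to turn $Q>0$ into an eigenvalue. The entries of $M_2$ between different polarizations are $O(S\varepsilon)$, which is negligible.

Suppose the class contains no resonance between different polarizations. Its s-modes then form a closed set on which $M$ is Hermitian, and we are done. This covers $\delta<2/3$. By Lemma 2(3), it also covers $\delta>2/3$ when $\Gamma$ has at least three critical pairs. The other possibilities are as follows.

**(a) All critical pairs are active, so that $N\le2$.** For $N=2$, choose neighbors with $e\cdot e'\le0$.

The matrix $M_2$ can couple $p$ only to wavevectors $p+l+l'$ with $l,l'\in W$. Since $p\cdot\nu>b$, the only candidate besides $p'$ is $p-2e'$, and only for $N=2$. That vector is critical only if $p\cdot e'=\delta$, whereas $p\cdot e'=e\cdot e'+\tau b<\delta$. By Eq. (17), the pair $\{p,p'\}$ is therefore closed unless $q=p-e$ is critical.

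If $q$ is critical, the set $\{p,p',q\}$ is closed. The perturbation (12) does not force $q$ at leading order. The column of $M$ leading from $q$ to $p,p'$ is $-\sqrt2(A_e,A_{e'})+o(\varepsilon)$, and the vector $(A_e,A_{e'})$ is orthogonal to $\phi$.

Normalize $\phi$, and add to it an $O(\varepsilon)$ multiple of the mode $q$ to cancel the component of $M\phi$ along this column. The $q$ component of the residual is then $o(\varepsilon)$. Adding an $o(1)$ multiple of $(A_e,A_{e'})/\varepsilon$ cancels it. We obtain an approximate eigenvector with eigenvalue $Q/\langle|\phi|^2\rangle$, and Lemma 1 applies.

**(b) There are one active pair and one s-pair.** Consider the s-modes of the class obtained by rotating $p$ and $p'$ through multiples of $60^\circ$. By Lemma 2(4) they form a closed set, on which $M$ is Hermitian.

**(c) There are one active pair $\pm e$ and one inactive a-pair $\pm l$.** The set $\{p,p'\}$ is closed unless $A_l\ne0$ and $\pm l$ is in resonance with $p$ or $p'$. In that event $e\cdot l\ne0$, because $\delta\ne2$.

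Translation invariance makes the stationary equation for $A_l$ divisible by $A_l$. Hence $\mu\ge\lambda_l=g_{el}n_e$. With $v=4(e\cdot l)^2>0$,

$$g_{el}=4R_0+8\,\frac{(2-\delta)^2+v}{[(2-\delta)^2-v]^2},$$

and this has a nonzero derivative with respect to $v$. Some nearby a-mode $l'$, alone in its class, therefore has $g_{el'}<g_{el}$. It grows at the rate $\mu-g_{el'}n_e\ge(g_{el}-g_{el'})n_e$.

This completes the proof of the theorem. ∎

### D. Results valid at every detuning

Three families of small patterns need no exceptional set.

*Patterns polarized like the pump.* Here $w=0$ and $S$ is comparable to $\varepsilon$. Section IV A applies with the equilateral pair.

*Patterns depending on one coordinate.* Choose a short transverse period, so that all critical vectors of $\Gamma$ are parallel. The equilateral pair is then closed, because $\alpha\ne60^\circ$. Sections IV A, IV B 3 and IV C(a) apply. At $\delta=2/3$ no a-vector can be active when $S=O(\varepsilon^2)$, so Sec. IV A is already sufficient.

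*Resonant triads.* Suppose that $S_{e+l}$, $A_e$ and $A_l$ are comparable to $\varepsilon$, and that all other critical pairs are $o(\varepsilon)$. These are the mixed patterns of Ref. [5]. With $K=\sqrt2\,\bar S_{e+l}A_eA_l$, stationarity gives

$$\lambda_{e+l}|S_{e+l}|^2=K+o(\varepsilon^3),\qquad \lambda_e|A_e|^2=-\bar K+o(\varepsilon^3).$$

The growth rates are real and $|K|$ is comparable to $\varepsilon^3$. One of the two rates is therefore positive and of order $\varepsilon$. This forces $\mu\gg\varepsilon^2$, and a mode that is alone in its class grows at the rate $\mu+o(\mu)$.

### E. Summary of the analytical results

For small patterns just above threshold, with $|\theta|\notin X_L$:

- Patterns with $\varepsilon^2\ll\mu$ cannot saturate the linear instability.
- Symmetric and mixed patterns with $S\gg\varepsilon^2$ are unstable through three-wave resonances.
- Antisymmetric stripes are unstable to the oblique pair of Eq. (13).
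- For $|\theta|<2/5$ and $|\theta|>6/7$, antisymmetric patterns with several modes are unstable to changes in their own amplitudes.
- For $2/5\le|\theta|\le6/7$, those that survive this competition are unstable to a symmetric pair of the form (12).

## V. Relation to published numerical results

The simulations of Ref. [5] were made at $\mu=0.02$ on a finite grid. For $\theta=-0.5$ and $-0.83$ they gave disordered states that kept evolving. This is consistent with the theorem.

They also gave a steady triad at $\theta=-1$ and steady stripes at $\theta=-1.1$ and $-2$. These findings do not contradict the theorem, which concerns $\mu\to0$ and allows every Bloch vector. A finite box shows the instability (13) only if it admits both oblique modes with a small enough $D_s$. At $\theta=-2$, Eq. (14) gives $\sigma=\mu/2$, so this requires $|D_s|\lesssim\sqrt\mu$.

We have made no simulations, and we have not determined whether box size or finite amplitude stabilized those states. Equation (14) can be tested by seeding the two oblique modes in a box that admits them.

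## VI. Concluding remarks

The complete cubic equations settle the stability question left open in Ref. [5]. Outside a discrete set of detunings, the detuning does not select among small stationary periodic patterns, because all of them are unstable in the plane. A stable state near onset must depend on time, have finite amplitude, or lack a periodic cell of bounded size.

The result has three limits. First, $\varepsilon_0$ depends on $L$ and $\delta$, so quasiperiodic and disordered stationary states are not covered. Second, the theorem says nothing about finite-amplitude states, such as the upper branch of subcritical hexagons. Third, at the detunings in $X_L$ we have proved instability only for the families of Sec. IV D.

## Appendix A: Accidental resonances

We first prove the four statements of Lemma 2 for transcendental $\delta>2/3$ and any lattice. Let $\mathcal V$ be the rational span of $\Gamma$.

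**Statement 2.** No s-vector of $\mathcal V$ is parallel to an a-vector of $\mathcal V$, since $\kappa/\delta$ is irrational. If $\mathcal V$ has three critical pairs, their lengths determine the metric:

$$|k|^2=\delta\,G_1(k)+\kappa\,G_2(k),$$

with rational quadratic forms $G_1$ and $G_2$. The a-vectors have $(G_1,G_2)=(1,0)$ and the s-vectors have $(0,1)$. If both kinds occur, neither form vanishes identically. Each form then has at most two null directions, so there are at most two pairs of each kind.

**Statement 1.** Identify the plane with $\mathbb C$, and scale so that $k=1$. Put $\rho=e^{i\pi/3}$, $\zeta=e^{2i\alpha}$ and $t=1/(1+\zeta)$. The number $\zeta$ is transcendental. An s-vector $m$ splits only as $m\rho+m\bar\rho$ or as $mt+m\bar t$.

Try first the symmetric pair $\{\rho,\rho-1\}$. If it is linked to an a-mode, then $\Gamma$ contains $\rho^jt$ or $\rho^j\bar t$ for some $j$.

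If the chain passes through $\pm1$, then $\Gamma$ also contains $\rho$ or $\rho^2$. This puts $t$ in $\mathbb Q(\rho)$, which is impossible. Otherwise, after a reflection, $\mathcal V=\mathbb Q+\mathbb Q\rho't$ with $\rho'=\rho^{\pm1}$.

In that case take the antisymmetric pair $\{t,t-1\}$. It is linked to a further mode only if $\Gamma$ contains one of $t$, $\bar t$, $t/\zeta$, $t\zeta^2$, $\zeta$ or $1/\zeta$. Then, for some rational $X$ and $Y$,

$$X(1+\zeta)+Y\rho'\in\{1,\ \zeta,\ \zeta^{-1},\ \zeta^2,\ \zeta+\zeta^2,\ 1+\zeta^{-1}\}.$$

None of these relations is an identity in $\zeta$, so each would make $\zeta$ algebraic.

**Statement 3.** All scalar products in $\mathcal V$ lie in $\mathbb Q+\mathbb Q\delta$. Put $f=(e-e')/2$, and suppose that $p+k$ is critical for some $k\in\Gamma$.

Assume first that $k$ is parallel to $f$. Then $p+k$ lies on the line through $p$ and $p'$, whose squared distance from the origin is $2+b^2$. This line misses the a-circle if $\delta<2$. If $e'=-e$, an a-mode on it requires $2+X^2\delta=\delta$ with $X$ rational, which is impossible. So $p+k$ is $p$ or $p'$, and these two are not in resonance.

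Assume now that $k$ is not parallel to $f$. The Gram matrix of $p,f,k$ has the form $C_0+\delta C_1$ with $C_0,C_1$ rational, and it is singular. As $\delta$ is transcendental, it has a polynomial null vector $v_0+\delta v_1+\cdots$ with $v_0\neq0$ rational. The relations $C_0v_0=0$ and $C_0v_1+C_1v_0=0$ give

$$v_0^{T}(C_0+\delta C_1)v_0=0 .$$

Thus $p,f,k$ are rationally dependent, and the whole class lies in $\mathcal V$.

By the proof of Statement 2, $\mathcal V$ then has exactly two s-pairs, $\pm p$ and $\pm p'$. An equilateral triad needs three. A mixed triad with a-vectors $k_1,k_2$ would give

$$|Xk_1+Yk_2|^2=(X-Y)^2\delta+XY\kappa,$$

which allows only one. Hence the class contains no resonance.

**Statement 4.** The angle $\beta$ between $p$ and $e$ satisfies $2\cos\alpha\cos\beta=1$. A resonance requires $\beta\equiv\pm\alpha$ modulo $60^\circ$. This is a nontrivial algebraic equation for $\zeta$.

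**Finiteness of $X_L$.** Restrict $\delta$ to a bounded interval, and the Gram matrix of $\Gamma$ to a compact semialgebraic set of positive definite matrices. Only finitely many integer vectors can then enter the four statements, so their failure is a semialgebraic condition.

By the Tarski–Seidenberg theorem, projections of semialgebraic sets are semialgebraic [13]. The values of $\delta$ at which a statement fails thus form a finite union of points and intervals. This set contains no transcendental number, so it is finite. Adding $2/3$ and $2$ gives $X_L$. ∎

## Appendix B: Positivity of $Q$ for $2/5\le\delta<2/3$

We assume $N\ge2$ and that $g$ is positive semidefinite. Measure wavevectors in units of $k_a$, and put

$$x=\frac{2-3\delta}{\delta}\in(0,2],\qquad h(e,l)=\frac{|e-l|}{\sqrt x},\qquad F(y)=\frac1{(1+y)^2}.$$

Then $R_s(e+l)=R_2F(h^2)$ and $R_a(p-l)=R_2/d^2$, where

$$d=\frac{4+x-2p\cdot l}{x}\ge\frac12 .$$

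Equation (9) gives $h^2\ge\sqrt2-1>0.414$ for distinct active vectors.

Let $e$ and $e'$ subtend an angle $2\gamma$, and let $Y=h(e,e')^2=4\sin^2\gamma/x$. Write $p=e+T\nu$ and $Z=T\cos\gamma$. From $T^2+2T\cos\gamma=3+x$ we get

$$T^2\ge1+x/2,\qquad (Z-1)(Z+3)=x-Z^2\tan^2\gamma .$$

For $l$ not strictly between $e$ and $e'$, we have $2(\cos\gamma-\nu\cdot l)=|l-e||l-e'|$. With $h=h(e,l)$ and $h'=h(e',l)$, it follows that

$$d=1+h^2+Thh'-\frac{2(Z-1)}x,\qquad \frac{2(Z-1)}x\le\max\Big\{0,\frac12-\frac Y8\Big\}\le0.45 .\tag{B1}$$

### 1. Two pairs of modes

Take neighbors with $2\gamma\ge90^\circ$, and put $Y'=h(e,-e')^2\le2/x\le Y$. In Eq. (16), the coefficient of $R_2(n_e/n_{e'}+n_{e'}/n_e)$ is

$$F(Y)-\Big[1+Y+\frac{2(1-Z)}x\Big]^{-2}+F(Y')-\Big[1+Y'+\frac{2(1+Z)}x\Big]^{-2}.$$

This is positive if $Z\le1$. If $Z>1$, then $x>1$ and $2(Z-1)\le1/2$. The two brackets are then at least $\frac56(1+Y)$ and $2(1+Y')$. The coefficient is at least $0.75F(Y')-0.44F(Y)>0$, so $Q>0$.

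### 2. Spacing of three consecutive modes

Let $N\ge3$, and let $l_1,l_0,l_2$ be consecutive vectors of $W$. Let $l_1$ and $l_2$ subtend the angle $2\gamma<180^\circ$, and define

$$u=\cos\gamma,\quad y_i=h(l_0,l_i)^2,\quad \bar y=\frac{2-2u}{x},\quad H^2=h(l_1,l_2)^2=4\bar y-x\bar y^2 .$$

Elementary trigonometry gives $\frac12(\sqrt{y_1}+\sqrt{y_2})\le\sqrt{\bar y}$ and $\bar y\le\frac12(y_1+y_2)$.

Since $g$ is positive semidefinite, the numbers

$$\sqrt{1-2[R_s(e+l)+R_s(e-l)]/R_2}$$

are Euclidean distances and obey the triangle inequality. Put $\ell(y)=\sqrt{1-2F(y)}$.

By convexity, the two numbers $[R_s(l_0-l_i)/R_2]^{1/2}$ add up to at least $2x/(x+2+2u)$. Minkowski's inequality now gives

$$[\ell(y_1)+\ell(y_2)]^2\ge\ell(H^2)^2-\frac{2x^2}{(x+4u^2)^2}+\frac{8x^2}{(x+2+2u)^2}.$$

Suppose $\bar y\le2/3$. Then $x\ge3(1-u)>2+2u-8u^2$, so the last term exceeds the one before it. Hence

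$$\ell(y_1)+\ell(y_2)\ge\ell(H^2)\qquad(\bar y\le2/3).\tag{B2}$$

The function $h\mapsto\ell(h^2)$ is increasing and concave, so Eq. (B2) implies

$$F(\bar y)\le\tfrac38+\tfrac14F(4\bar y-2\bar y^2).$$

Starting from $\bar y\ge0.414$, this yields $\bar y\ge0.539$, and then $\bar y\ge5/9$. The last bound is trivial if $\bar y>2/3$. Every consecutive triple therefore satisfies

$$\bar y\ge5/9,\qquad H^2\ge\tfrac{20}9\big(1-\tfrac{5x}{36}\big)\ge1.6,\qquad H\sqrt{1+x/2}\ge1.49 .\tag{B3}$$

In particular, $hh'\ge0.81$ in Eq. (B1) whenever $l\neq e,e'$ and $l$ is not a neighbor of both.

### 3. Pairs containing the weakest mode

Choose $l_0$ to have the smallest intensity, and label its neighbors so that $y_1\le y_2$. Put $r_i=n_{l_i}/n_{l_0}\ge1$. We suppose that $Q\le0$ for both pairs $(l_0,l_i)$, and show that then $Q>0$ for the pair $(l_1,l_2)$.

By Eqs. (B1) and (B3), the only brackets of Eq. (16) that can be negative are those of the two members of the pair. They are nonnegative if $y_i\ge4$, so we must have $y_2<4$. Define

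$$\Delta(y)=\Big(\frac12+\frac{9y}8\Big)^{-2}-F(y),\qquad \chi(y)=\frac{F(y)-(0.55+y+1.49\sqrt y)^{-2}}{\Delta(y)},$$

and write $\Delta_i=\Delta(y_i)$ and $\chi_i=\chi(y_i)$. We keep the two negative brackets and the bracket of the other neighbor of $l_0$. This gives

$$\Delta_1\Big(r_1+\frac1{r_1}\Big)\ge1+\chi_2\Delta_2r_2,\qquad \Delta_2\Big(r_2+\frac1{r_2}\Big)\ge1+\chi_1\Delta_1r_1 .\tag{B4}$$

On $(0,4)$ both $F$ and $\Delta/F$ decrease. The function $(1.49\sqrt y-0.45)/(1+y)$ has a single maximum, and it is larger at $y=4$ than at $y=0.88$. Hence

$$\Delta(y)\le\Delta(y_*),\qquad \chi(y)\ge\chi(y_*)\qquad\text{for }0.414\le y_*\le0.88,\quad y_*\le y<4 .$$

Since $y_2\ge\bar y\ge5/9$, four ranges of $y_2$ cover all cases.

| $y_2$ | $y_1\ge$ | $\Delta_1\le$ | $\chi_1\ge$ | $\Delta_2\le$ | $\chi_2\ge$ | $r_1\ge$ | $r_2\ge$ |
|---|---|---|---|---|---|---|---|
| [0.555, 0.66] | 0.490 | 0.455 | 0.484 | 0.378 | 0.555 | 4.19 | 4.87 |
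| [0.66, 0.76] | 0.455 | 0.505 | 0.445 | 0.285 | 0.674 | 4.30 | 6.74 |
| [0.76, 0.88] | 0.435 | 0.536 | 0.424 | 0.222 | 0.793 | 4.64 | 9.14 |
| [0.88, 4) | 0.414 | 0.573 | 0.401 | 0.168 | 0.942 | 5.08 | 12.8 |

In the first three rows, the bound on $y_1$ follows from Eq. (B2) with $\ell(1.6)>0.839$. When $\bar y>2/3$ it follows instead from $y_1>4/3-y_2$.

With the tabulated constants, Eq. (B4) implies

$$r_1\ge\frac{1-\Delta_1/r_1+\chi_2(1-\Delta_2/r_2)}{\Delta_1(1-\chi_1\chi_2)},$$

and the same with the indices exchanged. The right-hand sides increase with $r_1$ and $r_2$. Three iterations from $r_1=r_2=1$ give the last two columns.

### 4. The pair around the weakest mode

Take $(e,e')=(l_1,l_2)$ in Eq. (15). In the first bracket use $\mu'/4\ge\frac78U_e+\frac18U_{e'}$, and in the second exchange the two weights. We collect the terms in units of $R_2$.

*Vectors outside the arc from $e$ to $e'$.* They have $hh'\ge0.81$. Since $H<4$, they also have $h\le h'+H\le7.23h'$. By Eq. (B1),

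$$d\ge1+h^2+hh'-0.3\ge1.07(1+h^2).$$

Hence $d^{-2}\le\frac78F(h^2)$, and these vectors contribute nonnegative terms.

*The vectors $e$ and $e'$.* Since $\Delta(1.6)<0.0412$, they contribute at least

$$\frac78+\frac{F(H^2)}4+\Big(\frac{n_e}{n_{e'}}+\frac{n_{e'}}{n_e}\Big)\Big[\frac1{16}-\frac{F(H^2)}8-0.0412\Big]>0.917 .$$

Here the square bracket is positive because $F(H^2)<0.148$.

*The vector $l_0$.* It contributes at least $-\Omega$, where

$$\Omega=\frac{d_1^{-2}-F(y_2)}{r_1}+\frac{d_2^{-2}-F(y_2)}{r_2},$$

and $d_1,d_2$ are the values of $d$ for $(p,l_0)$ and $(p',l_0)$.

We have $d_2-d_1=y_2-y_1$. Also $\sin^2\gamma\ge0.4x$, so $p\cdot\nu=\sqrt{4+x-\sin^2\gamma}\le2+0.15x$. This gives $d_1+d_2\ge1.4$. Together with $d_1\ge1/2$, we obtain

$$d_1\ge0.7-m/2,\qquad d_2\ge0.7+m/2,\qquad m=\min(y_2-y_1,\ 0.4).$$

Insert these bounds and the tabulated bounds on $r_1$ and $r_2$ into $\Omega$. The result increases with $m$, because the bound on $r_1$ is the smaller one. The four ranges give:

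| $y_2$ | $m\le$ | $F(y_2)\ge$ | $\Omega\le$ |
|---|---|---|---|
| [0.555, 0.66] | 0.170 | 0.362 | 0.81 |
| [0.66, 0.76] | 0.305 | 0.322 | 0.86 |
| [0.76, 0.88] | 0.400 | 0.282 | 0.91 |
| [0.88, 4) | 0.400 | 0 | 0.89 |

In every case $Q/(4R_2)>0.917-\Omega>0$. ∎
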